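\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bdd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dist}{dist}

\title{Which unknotting tunnels lie on Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be an unknotting tunnel for a nontrivial knot $K$. We show that $\gamma$ can be slid and isotoped either onto every incompressible Seifert surface for $K$ or onto none, and we decide which from the slopes of its cabling sequence. This completes a theorem of Scharlemann and Thompson, which treats the case $\rho(K,\gamma)\neq 1$. Tunnels that lie on no such surface occur at every depth, and some hyperbolic knots have no other tunnel.

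The same method shows that $\depth(\gamma)\le 2\genus(K)-1$, and this bound is sharp for every genus. The case of genus one is the step by which Scharlemann completed the proof of the Goda--Teragaito conjecture.
\end{abstract}
\maketitle

\section{Introductory comments}

Scharlemann and Thompson \cite{ST} attached an invariant $\rho\in\mathbb Q/2\mathbb Z$ to an unknotting tunnel $\gamma$ of a knot $K$. They proved that if $\rho\ne1$ then $\gamma$ can be slid and isotoped onto some minimal genus Seifert surface. Their application was to the conjecture of Goda and Teragaito \cite{GT} that a non-satellite knot of genus one and tunnel number one is $2$-bridge.

For $\rho=1$ there are two later results. Rathbun \cite{Ra} showed that a tunnel of a fibered knot can be moved into the fiber. Scharlemann \cite{Sc} showed that a tunnel of a genus one knot can be moved either onto a genus one Seifert surface or to an unknotted loop, and so proved the conjecture. The hypothesis $\rho\ne1$ cannot simply be erased: by the argument of \cite[Corollary 5.4]{ST}, a tunnel of a genus one satellite knot lies on no genus one Seifert surface.

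This leaves two questions. Exactly which tunnels lie on Seifert surfaces? And what does the Goda--Teragaito conjecture become in higher genus?

Cho and McCullough \cite{CM1} showed that every tunnel is built from the trivial one by a unique sequence of cablings. Read backwards, that sequence gives rational numbers $r_1,\dots,r_n$, of which the first is a lift of $\rho$. We call $\gamma$ \emph{exceptional} if $r_1$ is an odd integer and $(r_2,\dots,r_n)$ lies lexicographically between two explicit sequences of integers, which begin with $2r_1-1$ and $2r_1+1$. The precise definition is \ref{def:exc}. In particular $\gamma$ is exceptional if $r_1$ is an odd integer and $|r_2-2r_1|<1$, and it is not exceptional if $|r_2-2r_1|>1$.

\begin{theorem}\label{main}
Let $\gamma$ be an unknotting tunnel for a nontrivial knot $K$. If $\gamma$ is not exceptional, it can be slid and isotoped onto every incompressible Seifert surface for $K$. If $\gamma$ is exceptional, it cannot be slid and isotoped onto any incompressible Seifert surface.
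\end{theorem}

The second question is answered in terms of the depth of a tunnel \cite{CM2}, recalled in Section 2.

\begin{theorem}\label{depth}
Every unknotting tunnel $\gamma$ of a nontrivial knot $K$ satisfies
$$\depth(\gamma)\le 2\genus(K)-1.$$
For each $g\ge1$, equality holds for some tunnel of some knot of genus $g$.
\end{theorem}

The tunnels of depth one are those that come from $(1,1)$-decompositions. So in genus one Theorem \ref{depth}, together with Matsuda's theorem on $(1,1)$-knots \cite{Ma}, gives a new proof of the Goda--Teragaito conjecture, one that does not use thin position. We know of no earlier bound for depth in terms of genus when the genus exceeds one.

Both proofs follow $\bdd$-compressions of a Seifert surface through a tree of homologous multicurves. This tree is a subdivision of the genus two complex of cycles of Bestvina, Bux and Margalit \cite{BBM}; see also \cite{Sch}. Irmer \cite{Ir} relates paths of homologous multicurves to surfaces. Inside a single $4$-punctured sphere our paths resemble the edge-paths of \cite{HT} and \cite{FH}. The uniqueness of waves in Lemma \ref{descent} is akin to that in \cite{Be}, and Proposition \ref{genus} is a geometric relative of the computation of the Thurston norm from a relator \cite{FST}. We prove what we need of all this.

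\bigskip

The following conventions and quoted results are used throughout.

\begin{enumerate}
\item Put $H=\eta(K\cup\gamma)$ and $\Sigma=\bdd H$. Let $W$ be the complementary handlebody and $\tau\subset H$ the meridian disk of $\gamma$. A \emph{meridian of $W$} is an essential curve in $\Sigma$ that bounds a disk in $W$. As $K$ is nontrivial, $\bdd\tau$ meets every meridian of $W$ at least twice.

\item Curves in $\Sigma$ are simple and essential, and are kept in minimal position. We write $i(\cdot,\cdot)$ for geometric intersection number. A curve $z$ is \emph{coherent} with an oriented multicurve $X$ if it always crosses $X$ in the same direction. Otherwise $z$ has a \emph{return} to $X$, that is, an arc of $z-X$ with both ends on positive sides of $X$ or both on negative sides. A \emph{wave} in a planar surface is an essential arc with both ends on one boundary circle.

\item The tunnel can be slid and isotoped off some minimal genus Seifert surface \cite[Proposition 4.2]{ST}.

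\item Suppose $K_0\subset\Sigma-\bdd\tau$ is a longitude of $K$, and $\alpha\subset\Sigma$ is an arc that meets $K_0$ only in its ends and crosses $\bdd\tau$ once. Then $(K_0,\alpha)$ is equivalent to $(K,\gamma)$ by slides and isotopies \cite[Lemma 5.1]{ST}.

\item Any two incompressible Seifert surfaces for $K$ are joined by a finite sequence of incompressible Seifert surfaces, each of which can be isotoped in the knot exterior to be disjoint from the next \cite{Ka}.
\end{enumerate}

\section{Paths of disks and their slopes}

A \emph{disk} will mean a non-separating disk in $H$, up to isotopy, and we identify it with its boundary. Two distinct disjoint disks form a \emph{pair}, and three form a \emph{triple}. A triple cuts $\Sigma$ into two pairs of pants. A pair $\mu$ cuts it into a $4$-punctured sphere $Q(\mu)$.

A non-peripheral curve in $Q(\mu)$ is either a disk or separates $\Sigma$. Two such curves $y,z$ meet in $2\Delta(y,z)$ points, and are \emph{adjacent} if $\Delta(y,z)=1$. The \emph{slope} of an essential arc in $Q(\mu)$ is the non-peripheral curve that it misses. An arc of slope $y$ meets $z$ in $2\Delta(y,z)$ points if it is a wave, and in $\Delta(y,z)$ points otherwise.

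Let $d$ be a disk in $Q(\mu)$. A separating curve adjacent to $d$ bounds a disk that splits $H$ into two solid tori. Orient their cores to pass through $d$ in the same direction. A Dehn twist about $d$ changes the linking number of the cores by one, so exactly one such curve has linking number zero. As in \cite{CM1}, give each curve of $Q(\mu)$ a \emph{$d$-slope} in $\mathbb Q\cup\infty$ so that
\begin{itemize}
\item $\Delta(s/t,s'/t')=|st'-s't|$;
\item $d$ has slope $\infty$, and the curve just found has slope $0$;
\item the right-handed Dehn twist about $d$ adds $2$.
\end{itemize}
The curve $s/t$ is separating when $s$ is even, and is homologous to $\pm d$ when $t$ is even.

\begin{lemma}\label{coords}
Let $d,x$ be disks in $Q(\mu)$ that are not homologous up to sign. If a separating curve is adjacent to both, its $d$-slope and $x$-slope are negatives of each other. If the $d$-slope of $x$ is an odd integer $r$, then a curve of $d$-slope $u$ has $x$-slope $-r-1/(u-r)$.
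\end{lemma}

\begin{proof}
Up to a universal sign, the slope of the separating curve is twice the linking number. Passing from $d$ to $x$ reverses the orientation of one core. In the second statement, the change of coordinates lies in $PSL_2(\mathbb Z)$ and takes $r$ to $\infty$ and $r+1$ to $-r-1$.
\end{proof}

\begin{defin}
A \emph{path} is a sequence of pairs $\mu_1,\dots,\mu_n$, each with a \emph{leaving} curve $d_j$ and an \emph{entering} curve $x_j\ne d_j$ in $Q(\mu_j)$. For $j<n$ we require that $\mu_{j+1}\neq\mu_j$ and that
$$\mu_j\cup\{x_j\}=\mu_{j+1}\cup\{d_{j+1}\}$$
is a triple. Thus $x_j\in\mu_{j+1}$, and only $d_1$ and $x_n$ can be separating. Reversing a path exchanges the leaving and entering curves.
\end{defin}

We recall what we need from \cite{CM1} and \cite{CM2}. A disk is \emph{primitive} if it meets some meridian of $W$ once. A pair consists of primitive disks if and only if it misses a separating meridian $E$ of $W$, and then $E$ is unique. In that case the punctured tori bounded by $E$ contain meridians $E_1,E_2$ of $W$, each of which meets $Q(\mu)$ in a single arc of slope $E$. A disk in $Q(\mu)$ is then primitive if and only if it is adjacent to $E$.

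There is a unique path, the \emph{principal path} of $\tau$, in which $d_1=\tau$, the pair $\mu_n$ is primitive, $x_n$ is its curve $E$, and $d_n$ is not primitive. No other pair on this path is primitive, and $\Delta(d_n,E)\ge3$. The disks $d_n,\dots,d_1$ are the tunnels in the cabling sequence of $\gamma$.

Let $\dist$ denote distance in the graph whose vertices are disks and whose edges are pairs. The \emph{depth} of a disk is its distance from the set of primitive disks, and $\depth(\gamma)=\depth(\tau)$. On a principal path, the depth of $d_j$ is one more than the smaller depth in $\mu_j$.

\begin{defin}\label{def:exc}
On the principal path of $\tau$, let $r_j$ be the $d_j$-slope of $x_j$. Label the disks of $\mu_1$ by the vectors $(1,0)$ and $(0,1)$, and label each $x_j$ by the sum of the two labels in $\mu_j$. Write $|\uu|=u_1+u_2$. For $\eps=\pm1$ put
$$B^\eps(\uu,\vv)=r_1|\uu||\vv|+\eps\,(u_1v_1+u_2v_2),$$
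and let $r_j^\eps$ be the value of $B^\eps$ on the two labels of $\mu_j$. The tunnel is \emph{exceptional} if $r_1$ is an odd integer and, in lexicographic order,
$$(r_2^-,\dots,r_n^-)<(r_2,\dots,r_n)<(r_2^+,\dots,r_n^+).$$
\end{defin}

Note that $r_2^\pm=2r_1\pm1$. The two labels of a pair have determinant $\pm1$, so if $r_1$ is an odd integer then so is every $r_j^\pm$. On the other hand $r_n$ has even numerator. Hence a tunnel with $n=1$ is not exceptional, and neither comparison in the definition can be a tie. When $n\ge2$, the reduction of $r_1$ mod $2$ is the invariant $\rho$, up to a sign convention \cite{CM1}.

\bigskip

The next lemma says that certain kinds of incoherence persist along any path. Say that an oriented multicurve $Y$ is \emph{trapped} at $\mu_j$ if $Y\cap Q(\mu_j)$ contains either
\begin{itemize}
\item[(T1)] a component that meets $x_j$ at least twice, or
\item[(T2)] two parallel, oppositely oriented arcs of slope $d_j$ that join the two disks of $\mu_j$.
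\end{itemize}

\begin{lemma}\label{trap}
\begin{enumerate}
\item If $Y$ is trapped at $\mu_j$, it is incoherent with $x_k$ for all $k\ge j$. In case {\rm(T1)} it has, for each $k\geq j$, a wave at $x_k$ that misses $\mu_k$.
\item If $d_j$ is a disk, an arc of $Y\cap Q(\mu_j)$ of slope $d_j$ meets $x_k$ for all $k\ge j$.
\item If $Y$ is coherent with the disk $d_j$ and incoherent with both disks of $\mu_j$, then it is trapped at $\mu_j$.
\item Suppose $Y$ is coherent with $\mu_j=\{a,b\}$ and meets both $a$ and $b$, and that $|x_j\cdot Y|=|a\cdot Y|+|b\cdot Y|$. Then either {\rm(T1)} holds, or $x_j$ is coherent with $Y$ and meets each arc of $Y\cap Q(\mu_j)$ once.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a component meets $x_j$ twice. A subarc between consecutive points of intersection is a wave at $x_j$ that misses $\mu_j$, and its ends cross $x_j$ in opposite directions. This wave is a component of $Y\cap Q(\mu_{j+1})$ of slope $d_{j+1}$, so it meets $x_{j+1}$ at least twice. Suppose instead that an arc joining the two disks of $\mu_j$ meets $x_j$ once. Then one of its halves joins the two disks of $\mu_{j+1}$ and has slope $d_{j+1}$. Parallel arcs have parallel halves. Since $d_j\ne x_j$, statements (1) and (2) follow by induction.

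For (3), let $\mu_j=\{a,b\}$ and choose a pair of pants of the triple $\{a,b,d_j\}$ which $Y$ never leaves through $d_j$. A wave there at $a$ or $b$ gives (T1). If there is no such wave, an arc that enters through $a$ leaves through $b$, and an arc that enters through $b$ leaves through $a$. Both kinds occur, so (T2) holds.

In (4), $x_j$ separates the two circles through which $Y$ enters $Q(\mu_j)$ from the two through which it leaves. So each arc crosses $x_j$ an odd number of times, and the arcs that cross once all do so in the same direction.
\end{proof}

\section{A tree of multicurves}

A \emph{fork} $Y=(k;c,c')$ consists of three disjoint, pairwise non-isotopic, oriented non-separating curves with $[k]=[c]+[c']$ in $H_1(\Sigma)$. It cuts $\Sigma$ into two pairs of pants. The \emph{sign} of a curve $z$ with respect to $Y$ is the sign of
$$\delta_Y(z)=i(z,k)-i(z,c)-i(z,c').$$

\begin{lemma}\label{sign}
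Let $Y=(k;c,c')$ be a fork.
\begin{enumerate}
\item A curve has sign zero if and only if it is coherent with $Y$. If its sign is positive, its returns to $Y$ are waves at $k$. If its sign is negative, its returns to $Y$ have both ends on $c\cup c'$.
\item Disjoint curves never have opposite signs, and a separating curve has nonzero sign.
\item If $Y$ is trapped at $\mu_j$, then $x_j,\dots,x_n$ all have the same nonzero sign.
\end{enumerate}
\end{lemma}

\begin{proof}
A system of essential arcs in a pair of pants is determined by its numbers of endpoints. So a curve has the same pattern of arcs in the two pairs of pants. The arcs that are not returns are those from $k$ to $c\cup c'$, and a wave at $k$ crosses every arc with both ends on $c\cup c'$. This gives (1) and the first part of (2). A separating curve coherent with $Y$ would miss $Y$, which is impossible. Statement (3) follows from Lemma \ref{trap}(1), since consecutive entering curves are disjoint.
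\end{proof}

\begin{lemma}\label{surger}
Let $\alpha$ be a return of a curve $z$ to a non-separating curve $k$. Then surgery on $k$ along $\alpha$ gives curves $c,c'$ such that $(k;c,c')$ is a fork.
\end{lemma}

\begin{proof}
The curves $c,c'$ are essential by minimal position, and $[k]=[c]+[c']$. It suffices to show that neither separates. If one does, the other is homologous to $k$. In genus two it is then parallel to $k$, on the side away from $\alpha$. Every arc of $z$ that leaves this side of $k$ must end on the side that contains $\bdd\alpha$. That side would then carry more endpoints than the other, which is absurd.
\end{proof}

Let $\phi\in H_1(\Sigma)$ be a primitive class that vanishes in $H_1(W)$ and satisfies $\phi\cdot\tau=0$. It is unique up to sign, and it is the class of the boundary of any Seifert surface that misses $\gamma$. A \emph{cycle} is an oriented multicurve in the class $\phi$ that consists of parallel copies of some of the curves of a fork. No nonempty part of a cycle is null-homologous. For each separating curve $e$ there is exactly one cycle $X(e)$ that misses $e$: it consists of parallel curves in each of the two punctured tori bounded by $e$.

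Let $\Gamma$ be the graph whose vertices are the cycles. Two cycles are joined by an edge if they are made from the curves of one fork $(k;c,c')$, and one is obtained from the other by \emph{splitting} a copy of $k$ into $c\cup c'$. The reverse operation is \emph{merging}. An edge determines its fork $Y$, and $i(z,\cdot)$ changes along the edge by $\pm\delta_Y(z)$. So we may speak of the sign of $z$ on an edge.

\begin{lemma}\label{descent}
Suppose $z$ is incoherent with a cycle $X$. Then $i(z,\cdot)$ decreases along exactly one edge at $X$ and increases along all the others. Every return of $z$ to $X$ lies in a pair of pants of the fork of that edge. Surgery along it gives the other end of the edge, after cancelling a pair of adjacent, oppositely oriented parallel curves if one appears.
\end{lemma}

\begin{proof}
The sign of $z$ is nonzero on every edge at $X$. Let $\alpha$ be a return of $z$ to $X$. If $\alpha$ joins different curves $c,c'$, their band sum $k$ along $\alpha$ completes a fork, and merging $c$ and $c'$ is an edge at $X$.

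If both ends of $\alpha$ lie on one curve $k$, let $(k;c,c')$ be the fork of Lemma \ref{surger}. Any other curve of $X$ is $\pm c$ or $\pm c'$, and $X$ does not contain both $-c$ and $-c'$. If it contains neither, then splitting $k$ is an edge at $X$. If it contains $-c'$, say, then merging $k$ and $-c'$ in the fork $(c;k,-c')$ is an edge at $X$. In each case both ends of $\alpha$ lie on the curves being removed, so $i(z,\cdot)$ decreases by Lemma \ref{sign}(1).

Conversely, suppose $i(z,\cdot)$ decreases along an edge at $X$ with fork $Y$. Any return $\alpha$ of $z$ to $X$ contains a return to $Y$. By Lemma \ref{sign}(1) the ends of the latter lie on the curves being removed, which belong to $X$. So it is all of $\alpha$. Hence the edge is the one that $\alpha$ determines as above, and it is unique.
\end{proof}

\begin{lemma}\label{tree}
The graph $\Gamma$ is a tree. Suppose $z$ has nonzero sign on an edge. Then all cycles coherent with $z$ lie on one side of that edge, the side of the end where $i(z,\cdot)$ is smaller.
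\end{lemma}

\begin{proof}
The function $i(E,\cdot)$ is not constant on any edge. It decreases along exactly one edge at each vertex other than $X(E)$, where it vanishes. So $\Gamma$ is connected and has no circuit. For the second statement, the end with larger $i(z,\cdot)$ is incoherent with $z$. By Lemma \ref{descent}, $i(z,\cdot)$ keeps increasing as we move from that end away from the edge.
\end{proof}

The \emph{weight} of a disk $a$ is $|a|=|a\cdot\phi|$. The kernel of $H_1(\Sigma)\to H_1(W)$ maps isomorphically to $H_1(H)$, so the two weights in a pair are coprime. If a pair $\mu$ has weights $p\ge q\ge1$, then a disk in $Q(\mu)$ has weight $p+q$ or $p-q$. We call it a \emph{sum} or a \emph{difference} accordingly.

\begin{lemma}\label{ladder}
Let $\mu=\{a,b\}$ have weights $|a|=p\ge|b|=q\ge1$. Let $x$ be a difference, and let $e$ be a separating curve in $Q(\mu)$ adjacent to $x$. There is a path $X(e)=X_q,X_{q-1},\dots,X_0$ in $\Gamma$ of cycles coherent with $\mu$, such that $X_l\cap Q(\mu)$ consists of
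\begin{itemize}
\item $p-q+l$ arcs of slope $e$ joining the two copies of $a$,
\item $l$ arcs of slope $e$ joining the two copies of $b$, and
\item $2(q-l)$ arcs of slope $x$ joining $a$ to $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The description holds for $X(e)$. If it holds for some $l\ge1$, then $x$ crosses the two bundles of slope $e$ in opposite directions. An arc of $x$ between the bundles is a return. Surgery along it trades one arc of each bundle for two arcs that miss $x$. Now apply Lemma \ref{descent}.
\end{proof}

We call this path the \emph{ladder} from $e$ to $x$. Its \emph{top} is $X_q$ and its \emph{bottom} is $X_0$.

\section{Putting the tunnel on a Seifert surface}

In this section the path is the principal path of $\tau$, and $\mu_1=\{\lambda,\lambda'\}$. Since $|\tau|=0$, both $\lambda$ and $\lambda'$ have weight one. Identify each even integer $e$ with the curve in $Q(\mu_1)$ of $\tau$-slope $e$.

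The ladder from $e$ to $\tau$ is a single edge. Its bottom is a curve $K_*$ that misses $\tau$ and meets each of $\lambda,\lambda'$ once. Any two curves with these properties differ by Dehn twists about $\lambda$ and $\lambda'$, and such twists change the homology class. So $K_*$ does not depend on $e$. Let $Y_e$ be the fork of the edge. It consists of $K_*$ and the two curves of $X(e)$, each of which meets $\tau$ once.

\begin{lemma}\label{bdry}
If $F\subset W$ is an incompressible Seifert surface for $K$ whose boundary misses $\tau$, then $\bdd F=K_*$.
\end{lemma}

\begin{proof}
The arcs of $\bdd F\cap Q(\mu_1)$ have slope $\tau$. If none is a wave, then $\bdd F$ is coherent with $\mu_1$, and so it is $K_*$.

Suppose there is a wave, say at $\lambda$. Then $\lambda$ is incoherent with $\bdd F$, so it has positive sign for some fork $Y=(\bdd F;c,c')$. The wave meets $x_1$ at least twice, so $Y$ is trapped at $\mu_1$. As $x_1$ misses $\lambda$, Lemma \ref{sign} shows that $E$ has positive sign. The disk $\tau$ misses $\lambda$ too, so its sign is not negative. Since it misses $\bdd F$, it must be $c$ or $c'$.

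Isotope $F$ so that it meets the disk in $W$ bounded by $E$ only in arcs, and let $E_0$ be an outermost subdisk. The arc $\alpha=E_0\cap\Sigma$ is a return of $E$ to $\bdd F$. By Lemma \ref{descent} it lies in a pair of pants of $Y$, so it misses $\tau$. It therefore cuts off a disk from the annulus $\bdd\eta(K)-\bdd F$. Since $F$ is incompressible, the arc $E_0\cap F$ cuts off a disk from $F$. That disk and $E_0$ together show that $c$ or $c'$ is a meridian of $W$. But both miss $\tau$, a contradiction.
\end{proof}

\begin{prop}\label{allornone}
The following are equivalent.
\begin{enumerate}
\item $\gamma$ can be slid and isotoped onto some incompressible Seifert surface.
\item $\gamma$ can be slid and isotoped onto every incompressible Seifert surface.
\item $E$ has positive sign with respect to $Y_e$ for some even integer $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (3), and let $F$ be an incompressible Seifert surface disjoint from $\gamma$. By Lemma \ref{bdry}, $\bdd F=K_*$. Take $E_0$ and $\alpha$ as in the proof of that lemma. By Lemma \ref{descent}, $\alpha$ is a wave at $K_*$ in a pair of pants of $Y_e$, so it crosses $\tau$ once. By \cite[Lemma 5.1]{ST} it represents $\gamma$, and $E_0$ carries it onto $F$. This is the argument used in \cite{ST}.

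Once $\gamma$ lies on $F$, it is disjoint from every Seifert surface that is disjoint from $F$, and the argument can be repeated. So we can start from the surface of \cite[Proposition 4.2]{ST} and reach every incompressible Seifert surface by Kakimizu's theorem \cite{Ka}. This proves (2), and clearly (2) implies (1).

Assume (1), so that $\gamma$ is a properly embedded arc in an incompressible Seifert surface $F$. A regular neighborhood $P$ of $K\cup\gamma$ in $F$ is a pair of pants. We may take $H=P\times[-1,1]$, with $F\cap H=P\times\{0\}$. The curves of $\bdd P\times\{0\}$ form a fork $Y=(k;c,c')$, where $k$ is parallel to $K$. The disk $\tau$ misses $k$ and meets each of $c,c'$ once. In particular neither $c$ nor $c'$ bounds a disk in $F$. Pushing $P$ out through $P\times\{1\}$ moves $F$ into $W$, so $k=K_*$ by Lemma \ref{bdry}.

\bigskip

{\bf Claim 1:} $E$ has positive sign with respect to $Y$.

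\bigskip

If $E$ misses $c\cup c'$, this follows from Lemma \ref{sign}(2). Otherwise, remove circles of intersection and let $E_0$ be an outermost subdisk cut off by $F\cap W$ from the disk bounded by $E$. Put $\alpha=E_0\cap\Sigma$. If $\alpha$ misses $k$, it is an essential arc in a pair of pants of $Y$. Then $E_0$ extends vertically in $H$ to a disk whose boundary lies in $F$ and meets $P$ in an essential arc, and this disk compresses $F$. So $\alpha$ crosses $k$. As it begins and ends in the same pair of pants, it contains a wave at $k$.

\bigskip

{\bf Claim 2:} $Y=Y_e$ for some $e$.

\bigskip

The curve $E$ satisfies (T1) at the first pair of the reversed path. By Lemma \ref{trap}(1) it has a wave at $\tau$ in one, and hence in each, pair of pants of the triple $\{\lambda,\lambda',\tau\}$. Each of these two waves crosses $K_*$ once.

Cut $\Sigma$ along $K_*\cup\tau$ to get a $4$-punctured sphere. The two waves become four arcs that miss $\lambda\cup\lambda'$ and join each copy of $\tau$ to each copy of $K_*$. They cut the sphere into two disks, so any other arc of $E$ from $\tau$ to $K_*$ is parallel to one of the four.

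By Claim 1, $E$ contains a wave $\omega$ at $K_*$ in a pair of pants of $Y$, and $\omega$ crosses $\tau$ once. By the previous paragraph we can isotope $\omega$, with its ends on $K_*$, to an arc in $Q(\mu_1)$ that crosses $\tau$ once. Surgery along $\omega$ then shows that each of $c,c'$ meets $Q(\mu_1)$ in a single arc, which crosses $\tau$ once. Hence $c\cup c'=X(e)$ for an even integer $e$. This proves (3).
\end{proof}

It remains to compute the sign of $E$. Let $X$ be a cycle coherent with a triple $\mu\cup\{d\}$. Each arc of $X\cap Q(\mu)$ meets $d$ at most once. Let $S_d(X)$ be the sum of the $d$-slopes of the arcs that do meet $d$. These slopes are integers.

\begin{lemma}\label{twist}
Suppose $X$ is coherent with a triple $\{a,b,s\}$ whose weights are positive and satisfy $|s|=|a|+|b|$. Then $S_a(X)=S_b(X)=-S_s(X)$.
\end{lemma}

\begin{proof}
Write $H=P\times I$, where $P$ is a pair of pants and $a,b,s$ are vertical. Let $J_a,J_b,J_s$ be the curves of $\bdd P\times\{1/2\}$, named so that $J_d$ misses $d$. Twisting the product structure along one of the disks changes the linking number of the two curves that cross it by one, and leaves the other two linking numbers alone. So we may assume that all three linking numbers vanish. Then the three curves are null-homologous in $W$.

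For each $d$, the curve of $d$-slope $0$ bounds the vertical disk over a wave at $J_d$, so it misses the other two curves. Therefore $X^0=|a|J_b+|b|J_a$, suitably oriented, is a cycle coherent with the triple, and all three of its sums vanish.

Now $X$ has the same intersection numbers with the triple as $X^0$. So it is obtained from $X^0$ by cutting along each disk $d$ and regluing with a right-handed shift of $t_d$ strands, for some integers $t_a,t_b,t_s$. A shift by one strand at $d$ moves the strands through a total of one full turn. It thus adds $2$ to $S_d$, and it does not affect the other two sums. It also adds $[d]$ to the homology class, where the disks are oriented so that $[s]=[a]+[b]$. Since $[X]=[X^0]$, we get $t_a=t_b=-t_s$.
\end{proof}

\begin{prop}\label{compute}
The curve $E$ has positive sign with respect to $Y_e$ if and only if either
\begin{enumerate}
\item $|r_1-e|<1$, or
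\item $e=r_1+\eps$ with $\eps=\pm1$, and $\eps(r_j-r_j^\eps)>0$ for the first $j\ge2$ with $r_j\ne r_j^\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\delta=\delta_{Y_e}$, so that $\delta(z)=i(z,K_*)-i(z,X(e))$. In $Q(\mu_1)$ the curve $K_*$ has two arcs of slope $\infty$, and $X(e)$ has two arcs of slope $e$. If $t\geq1$ is the denominator of $r_1$, then $\delta(x_1)=2t(1-|r_1-e|)$.

Suppose $|r_1-e|\ne1$. Then either $x_1=E$, or $t\ge2$, or $r_1$ is an odd integer with $|r_1-e|\ge3$. In the last two cases $Y_e$ is trapped at $\mu_1$. So in all cases $E$ has the sign of $x_1$, as required.

Now let $e=r_1+\eps$ and write $B=B^\eps$. For nonnegative integer vectors with $u_1v_2-u_2v_1=1$, define
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(\uu,\vv)&=|\uu|\,B(\vv,\uu+\vv)+\eps(u_1-u_2-1)\\
&=|\vv|\,B(\uu,\uu+\vv)+\eps(v_2-v_1-1).
\end{aligned}
\end{equation}
The two expressions agree because $|\uu|v_1-|\vv|u_1=-1$ and $|\uu|v_2-|\vv|u_2=1$. Since $u_1,v_2\ge1$, their last terms are smaller in absolute value than $|\uu|$ and $|\vv|$ respectively. Bilinearity of $B$ gives
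\begin{equation}\label{rec}
\begin{aligned}
\sigma(\uu+\vv,\vv)&=\sigma(\uu,\vv)+2|\vv|\,B(\vv,\uu+\vv),\\
\sigma(\uu,\uu+\vv)&=\sigma(\uu,\vv)+2|\uu|\,B(\uu,\uu+\vv).
\end{aligned}
\end{equation}

\bigskip

{\bf Claim:} Let $j\geq2$, and suppose $r_m=r_m^\eps$ whenever $2\le m<j$. Then $K_*$ and $X(e)$ are coherent with the triple $\mu_{j-1}\cup\{x_{j-1}\}$, and each disk of this triple has weight equal to the coordinate sum of its label. If $\sigma$ is the value of (\ref{sigma}) on the labels of $\mu_{j-1}$, then for both $d\in\mu_{j-1}$,
$$S_d(K_*)=\sigma-\eps,\qquad S_d(X(e))=\sigma+\eps.$$

\bigskip

For $j=2$, the disk $x_1$ is a sum that meets each of the four arcs once. By Lemma \ref{coords} the arcs of $K_*$ have $x_1$-slope $-r_1$, and those of $X(e)$ have $x_1$-slope $-e$. By Lemma \ref{twist} the two sums are $2r_1$ and $2r_1+2\eps$. As $\sigma=2r_1+\eps$, the Claim holds.

Assume the Claim for $j$. Put $w=|d_j|$ and $r=r_j^\eps$, and let $q$ be the weight of the other disk of $\mu_{j-1}$. Each of the two cycles meets $Q(\mu_j)$ in $2q$ arcs of $d_j$-slope $\infty$ and $w$ arcs that join the two copies of $x_{j-1}$. The latter are disjoint, so their slopes are even integers that differ by at most $2$. By (\ref{sigma}), $|\sigma-wr|\le w-1$, so the sum of these slopes is within $w$ of $wr$. As $r$ is odd, they all equal $r\pm1$.

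Thus $X(e)$ has one more arc of slope $r+\eps$ than $K_*$ has, and one fewer of slope $r-\eps$. If $t\geq1$ is now the denominator of $r_j$, then
$$\delta(x_j)=t\bigl(|r_j-r+\eps|-|r_j-r-\eps|\bigr),$$
which has the sign of $\eps(r_j-r)$.

Suppose $r_j\ne r$. Then either $x_j=E$, or $t\ge2$, or $r_j$ is an odd integer at distance at least $3$ from one of $r\pm1$. In the last two cases $Y_e$ is trapped at $\mu_j$. So $E$ has the sign of $x_j$, as asserted in (2).

Suppose $r_j=r$. Then $x_j$ is a sum that meets every arc once, so both cycles are coherent with it. By Lemma \ref{coords}, the $d_j$-slopes $\infty$ and $r\pm1$ become the $x_j$-slopes $-r$ and $-(r\pm1)$. So $S_{x_j}=-S_{d_j}-2qr$ for each cycle. Lemma \ref{twist} and (\ref{rec}) now give the Claim for $j+1$. The induction stops, because $r_n\ne r_n^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r_1$ is not an odd integer, some even integer $e$ satisfies (1) of Proposition \ref{compute}. If $r_1$ is an odd integer, none does. In that case (2) holds for some $\eps$ exactly when one of the two inequalities in Definition \ref{def:exc} fails. Now apply Proposition \ref{allornone}.
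\end{proof}

\begin{cor}
If $K$ has a tunnel that is not exceptional, then the complement of every incompressible Seifert surface for $K$ is a handlebody.
\end{cor}

\begin{proof}
With $\gamma$ on $F$, the complement of $F$ is obtained by cutting the handlebody $W$ along the incompressible surface $F\cap W$.
\end{proof}

\section{Genus and depth}

Let $p_0\ge q_0$ be the weights of the primitive pair $\mu_n$. The cycle $R=X(E)$ consists of $p_0+q_0$ copies of $E_1$ and $E_2$ in all. Let $N$ be the length of the geodesic in $\Gamma$ from $R$ to $K_*$. We first bound the genus below in terms of $N$, and then bound $N$ below in terms of the depth.

\begin{prop}\label{genus}
The first $p_0+q_0$ vertices of the geodesic consist of meridians of $W$, and no later vertex contains a meridian of $W$. Moreover
$$2\genus(K)-1\ge N-p_0-q_0.$$
\end{prop}

\begin{proof}
Say that two disjoint, non-isotopic, non-separating meridians of $W$ are \emph{efficient} if $\tau$ has no wave in the $4$-punctured sphere obtained by cutting along them.

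We first show that $E_1,E_2$ are efficient. A wave of $\tau$ at $E_1$, say, gives by Lemma \ref{surger} a fork $Y=(E_1;\pm E_2,c')$ for which $\tau$ has positive sign. The arc $E_1\cap Q(\mu_n)$ meets $d_n$ at least three times. So $Y$ is trapped at the first pair of the reversed path, and $d_n$ has the same sign as $\tau$. But $i(d_n,E_1)=i(d_n,E_2)$, so $\delta_Y(d_n)\le0$, a contradiction.

By Lemma \ref{tree}, the geodesic leaves each vertex that meets $\tau$ along the edge on which $i(\tau,\cdot)$ decreases. Suppose a vertex consists of copies of two efficient meridians $c,c'$, both present. A return of $\tau$ must join $c$ to $c'$. So the geodesic merges $c$ and $c'$ into a meridian $k$ of $W$, and it goes on doing so until one of them is used up. In the pairs of pants of $(k;c,c')$, the curve $\tau$ has no wave at $c$ or $c'$ by efficiency, and none at $k$ because its sign is negative. Hence any two of $k,c,c'$ are efficient. Indeed, a wave in their complement would either lie in a pair of pants or cross the third curve at least twice, and either way there would be a wave in a pair of pants.

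Each merge lowers the number of components by one. So after $p_0+q_0-1$ edges the geodesic reaches a single meridian $k$, which is efficient together with some other meridian $k'$. The next edge splits $k$ into $c\cup c'$ along a return of $\tau$. By efficiency this return crosses $k'$, and always in the same direction. So $c$ and $c'$ have nonzero algebraic intersection with $k'$, and are not meridians of $W$.

Let $z\ne k$ be any meridian of $W$. We claim that $z$ has negative sign for $(k;c,c')$. This is clear if $z$ misses $k$. If not, an outermost subdisk gives a return of $z$ that splits $k$ into two meridians of $W$. That is a different edge, so the claim follows from Lemma \ref{descent}. By Lemma \ref{tree}, no vertex beyond $k$ contains $z$. None contains $\pm k$ either, since $[k]=\phi$. This proves the first statement.

Now travel from $K_*$ back to $k$, so that $i(E,\cdot)$ decreases along each edge. By \cite[Proposition 4.2]{ST} and Lemma \ref{bdry}, $K_*$ bounds a surface in $W$ of Euler characteristic $1-2\genus(K)$. Suppose that a vertex $X\ne k$ on the way bounds an oriented surface $G\subset W$ with no closed components. After compressing and discarding closed components, which does not lower $\chi$, we may assume that $G$ is incompressible. We may then assume that it meets the disk bounded by $E$ only in arcs.

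Cut $G$ along an outermost subdisk. This raises $\chi$ by one and surgers $X$ along a return of $E$. If two oppositely oriented parallel curves appear, join them by an annulus. One of them is a component of $X$ and so bounds no disk in $W$. Hence no sphere is created, and any closed component can be discarded. By Lemma \ref{descent}, the next vertex thus bounds a surface of Euler characteristic at least $\chi(G)+1$.

There are $N-p_0-q_0+1$ steps, and the final surface has connected boundary and so has $\chi\le1$. The inequality follows.
\end{proof}

From now on we run the principal path from $E$ to $\tau$, and the words entering and leaving refer to this direction. Call a pair on the path \emph{flat} if it has a disk of weight zero. Call any other pair
\begin{itemize}
\item a \emph{rise} if only its entering curve is a sum,
\item a \emph{fall} if only its leaving curve is a sum,
\item a \emph{valley} if both are sums, and
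\item a \emph{peak} if neither is.
\end{itemize}
Here $E$ does not count as a sum.

After a rise or a valley, the disk that has just entered is the heaviest in its triple and does not leave. So the next pair is a rise or a peak. After a flat pair comes a flat pair, a rise or a peak. The first pair is not a fall or a valley, and the last pair is a fall or a peak. It follows that there is at least one peak, and that the path has the following form.
\begin{itemize}
\item Before the first peak there are some flat pairs and then some rises.
\item Between consecutive peaks there are some falls; then nothing, or one valley, or a run of flat pairs sharing their disk of weight zero; and then some rises.
\item After the last peak there are only falls.
\end{itemize}
Any of these runs may be empty.

Let $\mu=\{a,b\}$ be a peak, with $|a|=p\ge|b|=q\geq1$, leaving curve $d$ and entering disk $x$. Either $d$ is homologous to $\pm x$ or $d=E$, and in both cases $\Delta(d,x)\ge2$. Let $e$ be the curve whose $x$-slope is the even integer nearest to that of $d$. Then
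$$\Delta(d,e)<\Delta(d,x).$$
The ladder from $e$ to $x$ is the \emph{forward ladder} of the peak. If $d\ne E$, reversing the path gives a \emph{backward ladder} in the same way. Call an edge of either ladder \emph{firm} if
\begin{itemize}
\item $E$ and $\tau$ have opposite nonzero signs on it,
\item each pair between $E$ and $\mu$ contains a disk with the sign of $E$, and
\item each pair between $\mu$ and $\tau$ contains a disk with the sign of $\tau$.
\end{itemize}
In the last two conditions $\mu$ itself is excluded. By Lemma \ref{tree}, every firm edge lies on the geodesic from $R$ to $K_*$.

The next lemma holds for either direction of the path, with the same proof. It therefore also applies to a backward ladder and the rises that precede its peak.

\begin{lemma}\label{firm}
Let $\nu_0=\mu$ be a peak as above, followed by falls $\nu_1,\dots,\nu_s$, where $s\ge0$. Let $p'\ge q'$ be the weights of $\nu_s$. The edge $X_lX_{l-1}$ of the forward ladder is firm in each of the following cases:
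\begin{enumerate}
\item $l=q$;
\item $b\notin\nu_s$ and $2l>p'$;
\item the entering curve of $\nu_s$ is $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the fork of the edge. Passing from $X_{l-1}$ to $X_l$ trades two arcs of slope $x$ for two of slope $e$. This raises $i(x,\cdot)$ and lowers $i(d,\cdot)$, so $x$ and $d$ have opposite signs. The arcs of slope $x$ in $X_{l-1}$ meet $d$ at least twice. So $Y$ is trapped at $\mu$ for the reversed path, and Lemma \ref{sign}(3) takes care of everything before $\mu$.

It remains to show that each pair after $\mu$ contains a disk incoherent with $Y$, and that the last curve of the path is incoherent with $Y$. All these curves will then have the sign of $x$ by Lemma \ref{sign}(2), since consecutive pairs lie in a common triple.

\bigskip

{\bf Case (1).} Obtain $X^\sharp$ from $X_q=X(e)$ by reversing the orientation of the curves on one side of $e$. Then $X^\sharp$ is coherent with $a$, $b$ and $x$, and $x$ meets each of its arcs once. So for $X^\sharp$ the disk $x$ plays the role of a sum.

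At the next pair, the leaving disk plays the role of a difference, and $X^\sharp$ has an arc of that slope. Unless (T1) holds, the entering disk is adjacent to the leaving disk and so is a sum for $X^\sharp$. By Lemma \ref{trap}(4) it is coherent with $X^\sharp$ and meets every arc once, and the argument repeats.

Thus, until (T1) occurs, each entering disk is coherent with $X^\sharp$ and meets all its components. Such a disk is incoherent with $X_q$. Condition (T1) does not depend on orientations, so once it occurs all further entering curves are incoherent with $X_q$ as well. Finally, $E$ is incoherent with every fork.

\bigskip

{\bf Cases (2) and (3).} Here $s\ge1$, and the leaving disk of $\nu_1$ is $a$. We first show that each $\nu_m$ with $1\le m\le s$ contains a disk incoherent with $X_l$. If $X_l$ is coherent with $\nu_m$, run the path backwards from $\nu_m$ to $\nu_1$. The entering disks in this direction are all sums, and the last of them is $a$. By Lemma \ref{trap}(4) and (1), either $X_l$ is coherent with $\nu_1$ or it is incoherent with $a$. The first is false because $x\in\nu_1$, and the second is false by Lemma \ref{ladder}. This proves case (3).

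In case (2), the $l$ arcs of $X_l$ that join the two copies of $b$ are cut by $x$ into $2l$ arcs of slope $a$ in $Q(\nu_1)$. By Lemma \ref{trap}(2), every disk that enters after $x$ meets $X_l$ at least $2l$ times. Each disk of $\nu_s$ is either $x$ or enters after $x$, and has weight less than $2l$. So both are incoherent with $X_l$. Consider the first $\nu_m$ both of whose disks are incoherent with $Y$. Its leaving disk is coherent with $Y$, so $Y$ is trapped there by Lemma \ref{trap}(3). All further entering curves are then incoherent with $Y$.
\end{proof}

Keep the notation of the lemma. Label the disks of $\nu_s$ by $(1,0)$ and $(0,1)$, the heavier one first. Working back to $\mu$, label the leaving disk of each fall by the sum of the labels of its pair. If $b$ has label $(m,m')$, then
\begin{equation}\label{label}
q=mp'+m'q',\qquad \dist(b,\nu_s)\le\min(m,m').
\end{equation}
To see the inequality, note that a disk labelled $(m,m')$ is within distance $m$ of the disk labelled $(0,1)$. This follows by induction, since it is disjoint from the two disks whose labels add up to $(m,m')$. The bound by $m'$ is symmetric.

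\begin{cor}\label{count}
Suppose $\nu_s$ and its entering curve form a triple $\theta$. Then for every $y\in\theta$ the forward ladder has at least $\dist(b,y)$ firm edges.
\end{cor}

\begin{proof}
By (\ref{label}), $\dist(b,y)\le1+\min(m,m')$. If $b\in\nu_s$, the bound is $1$ and Lemma \ref{firm}(1) suffices. Otherwise $m,m'\ge1$, and by Lemma \ref{firm}(2) the number of firm edges is at least
$$q-\lfloor p'/2\rfloor\ \ge\ m+m'\ \ge\ 1+\min(m,m').\qedhere$$
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{depth}]
By Proposition \ref{genus} it suffices to show that $N\ge p_0+q_0+\depth(\tau)$.

A firm edge is coherent with its own peak and with no other pair on the path. The two ladders of one peak share no edge, since their arcs have different slopes. So the firm edges of all the ladders are distinct.

Let $\mu=\{a,b\}$ now be the first peak, with the notation above, and let $T=X(e)$ be the top of its forward ladder. By Lemma \ref{firm}(1), $T$ is on the geodesic. The firm edges of this ladder have $T$ on the same side as $R$, since $E$ has the sign of $d$ on them. The same is true of the firm edges at later peaks, by Lemma \ref{tree}, because $T$ is coherent with $\mu$. So all these edges lie between $T$ and $K_*$.

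Between two consecutive peaks, the triple at the end of the falls and the triple at the start of the rises have a disk in common. Apply Corollary \ref{count} to that disk from both sides. The two ladders that face each other then have at least $\dist(b',b'')$ firm edges, where $b',b''$ are the chosen lighter disks of the two peaks. At the last peak apply the corollary with $y=\tau$. Adding up, there are at least $\dist(b,\tau)$ edges between $T$ and $K_*$. It remains to show that
\begin{equation}\label{start}
\dist_\Gamma(R,T)\ge p_0+q_0+\depth(b).
\end{equation}

\bigskip

{\bf Case 1:} $b$ is primitive.

\bigskip

The cycle $T$ has curves on both sides of $e$. If they were all meridians of $W$, then $e$ would be one too. Then $\mu$ would be the primitive pair and $e=E$, although $E$ is not adjacent to the disk that enters there. So (\ref{start}) follows from the first statement of Proposition \ref{genus}.

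\bigskip

{\bf Case 2:} $b$ is not primitive.

\bigskip

Then $\mu$ has a backward ladder. Apply Lemma \ref{firm} to it, using all the rises that precede $\mu$. If the path does not begin with a flat pair, $\nu_s$ is the primitive pair and case (3) applies. If it does, then $p'=q'=1$, and cases (1) and (2) cover every $l$. Either way all $q$ edges of the backward ladder are firm.

On these edges $x$ has the sign of $\tau$. The bottom of the forward ladder is coherent with $x$, and is joined to $T$ by edges of the forward ladder. So the $q$ edges separate $R$ from $T$, with the bottom of the backward ladder on the side of $R$. That bottom is not $R$ itself: it is coherent with $\mu$, while $R$ is trapped at the primitive pair. Hence $\dist_\Gamma(R,T)\ge q+1$.

If the path does not begin with a flat pair, then $m,m'\ge1$, and (\ref{label}) gives
$$q+1=mp_0+m'q_0+1\ge p_0+q_0+m\ge p_0+q_0+\depth(b).$$
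If it does, then $p_0+q_0=1$, and the triple $\theta$ of Corollary \ref{count} contains the primitive disk of weight zero. So $\depth(b)\le q$. In both cases (\ref{start}) holds.
\end{proof}

\section{Some examples}

We first complete the proof of Theorem \ref{depth}.

\begin{prop}
For every $g\ge1$ there is a knot of genus $g$ with a tunnel of depth $2g-1$.
\end{prop}

\begin{proof}
Start with a primitive pair $\{a,b\}$, its curve $E$, and a disk $\tau_0$ adjacent to $E$. Define $\phi$ as in Section 3, using $\tau_0$ in place of $\tau$. The bottom $J_0$ of the ladder from $E$ to $\tau_0$ is a band sum of $E_1$ and $E_2$, so it bounds a disk in $W$.

Suppose inductively that $\{a,b,\tau_m\}$ is a triple and that $J_m$ is a curve in the class $\phi$ which misses $\tau_m$, meets each of $a,b$ once, and bounds a surface of genus $m$ in $W$. In $Q(\{a,b\})$ choose a separating curve $e$ adjacent to $\tau_m$, and a disk $\tau_{m+1}\ne\tau_m$ of weight zero adjacent to $e$. If $m=0$, choose $e\ne E$ and choose $\tau_1$ not adjacent to $E$, so that $\tau_1$ has depth one.

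The ladders from $e$ to $\tau_m$ and to $\tau_{m+1}$ each have one edge. They join $J_m$ to a curve $J_{m+1}$ that misses $\tau_{m+1}$ and meets each of $a,b$ once. Attach one pair of pants for each edge and push it into $W$. The result is a surface of genus $m+1$ bounded by $J_{m+1}$. It is a Seifert surface for the knot that has $\tau_{m+1}$ as a tunnel.

Before repeating this step, change the pair as follows. The curve $J_{m+1}$ meets $Q(\{\tau_{m+1},b\})$ in one arc, and infinitely many disks meet that arc once. Replace $a$ by a different such disk $a'$. In the same way replace $b$ by $b'$, and then $a'$ by $a''$. The triple $\{a'',b',\tau_{m+1}\}$ and the curve $J_{m+1}$ satisfy the inductive hypothesis.

The pairs used in this construction form a path, which is the reverse of a principal path. If $\tau_{m+1}$ has depth $D$, then $b$ has depth at least $D-1$, so $a'$ has depth at least $D$. Hence $b'$ and $a''$ have depth $D+1$, and $\tau_{m+2}$ has depth $D+2$. Thus $\tau_g$ has depth $2g-1$, and its knot has genus at most $g$. By the inequality already proved, the genus is exactly $g$.
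\end{proof}

The criterion of Theorem \ref{main} is easy to apply. Fix a nontrivial tunnel and consider the tunnels obtained from it by one more cabling. They all have the same $r_2$, and at most one odd integer $r_1$ satisfies $|r_2-2r_1|\le1$. There are two choices of the disk to be retained. So at most two of these tunnels are exceptional, although infinitely many have $\rho=1$.

For instance, the tunnel of one of the trefoils has slope $3$ with respect to a primitive disk, for which $E$ has slope $0$. By Lemma \ref{coords}, one more cabling gives $r_2=-3+1/3=-8/3$. The resulting tunnel is exceptional when $r_1=-1$, and for no other value of $r_1$.

On the other hand, two cablings always suffice to reach an exceptional tunnel.

\begin{cor}
There are exceptional tunnels of every positive depth. There are hyperbolic knots with exactly one unknotting tunnel, for which that tunnel cannot be slid and isotoped onto any incompressible Seifert surface.
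\end{cor}

\begin{proof}
Let $\tau'$ be any non-primitive disk. Let $\{y,y'\}$ be the first pair of its principal path, with $\depth(y)\le\depth(y')$. In $Q(\{y,\tau'\})$ let $\tau''$ have $y'$-slope $7/3$. In $Q(\{y,\tau''\})$ let $\tau$ have $\tau'$-slope $1$. Then $\tau$ has the same depth as $\tau'$.

By Lemma \ref{coords}, $r_1=-1$ for $\tau$. The curve of $y'$-slope $2$ is adjacent to both $y'$ and $\tau''$, so its $\tau''$-slope is $-2$. Since $\Delta(y',\tau'')=3$, it follows that $r_2=-2\pm1/3$. Thus $|r_2-2r_1|<1$, and $\tau$ is exceptional.

By \cite{MMS} we can choose $\tau'$ arbitrarily far, in the curve complex of $\Sigma$, from the meridians of $W$. The same is then true of $\tau$, since both disks miss $y$. If this distance exceeds $5$, then $\tau$ is the only tunnel of its knot \cite[Corollary 13]{Jo}. If it is at least $3$, the knot is hyperbolic \cite{CM2}.
\end{proof}

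\begin{thebibliography}{BBM}

\bibitem[Be]{Be} J. Berge, \emph{Distinguished waves and slopes in genus two}, arXiv:2011.11697.

\bibitem[BBM]{BBM} M. Bestvina, K.-U. Bux and D. Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010), 61--105.

\bibitem[CM1]{CM1} S. Cho and D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem[CM2]{CM2} S. Cho and D. McCullough, \emph{Tunnel leveling, depth, and bridge numbers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 259--280.

\bibitem[FH]{FH} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a $2$-bridge link complement}, Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem[FST]{FST} S. Friedl, K. Schreve and S. Tillmann, \emph{Thurston norm via Fox calculus}, arXiv:1507.05660.

\bibitem[GT]{GT} H. Goda and M. Teragaito, \emph{Tunnel number one genus one non-simple knots}, Tokyo J. Math. \textbf{22} (1999), 99--103.

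\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem[Ir]{Ir} I. Irmer, \emph{Geometry of the homology curve complex}, arXiv:1107.3547.

\bibitem[Jo]{Jo} J. Johnson, \emph{Bridge number and the curve complex}, preprint, 2006.

\bibitem[Ka]{Ka} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem[Ma]{Ma} H. Matsuda, \emph{Genus one knots which admit $(1,1)$-decompositions}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2155--2163.

\bibitem[MMS]{MMS} Y. Minsky, Y. Moriah and S. Schleimer, \emph{High distance knots}, Algebr. Geom. Topol. \textbf{7} (2007), 1471--1483.

\bibitem[Ra]{Ra} M. Rathbun, \emph{Tunnel one, fibered links}, Pacific J. Math. \textbf{259} (2012), 473--481.

\bibitem[Sc]{Sc} M. Scharlemann, \emph{There are no unexpected tunnel number one knots of genus one}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1385--1442.

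\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Unknotting tunnels and Seifert surfaces}, Proc. London Math. Soc. (3) \textbf{87} (2003), 523--544; arXiv:math/0010212.

\bibitem[Sch]{Sch} J. Schultens, \emph{The Kakimizu complex of a surface}, arXiv:1401.2111.

\end{thebibliography}

\end{document}
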